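# Short proofs for the commuting graphs of transformation semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Araújo, Kinyon and Konieczny determined the diameter of the commuting graph of every ideal of a finite full transformation semigroup. We give a short proof of their theorem, including all exceptional cases, that uses no computer calculation and no outside result. We also derive their results on knit degree, arbitrary diameters and Schein's conjecture from a single multiplication on the integers and one four-element example.

## 1. Introduction

The *commuting graph* $\mathcal G(S)$ of a finite non-commutative semigroup $S$ has the non-central elements of $S$ as its vertices. Two distinct vertices are adjacent if they commute. Let $T(X)$ be the semigroup of all maps from an $n$-element set $X$ to itself. Its ideals are the sets $J_r$ of maps of rank at most $r$, with $J_n=T(X)$. The graph $\mathcal G(J_1)$ has no edges. For the other ideals we have the main theorem of [1].

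**Theorem 1** ([1, Theorems 2.17 and 2.22]). *Let $2\le r\le n$. If $r=n$ is prime, then $\mathcal G(J_r)$ is disconnected. If $(n,r)$ belongs to*
$$\mathcal E=\{(3,2),\ (4,4),\ (5,4),\ (6,4),\ (7,4)\},$$
*then $\mathcal G(J_r)$ has diameter $4$. In all other cases it has diameter $5$.*

### Previous work

The only complete proof I know is the original one. It uses GAP for $(n,r)=(3,2),(4,4),(5,4),(6,6),(8,8)$, and a six-case analysis for $(6,4)$ and $(7,4)$. It also relies on the bound of Iranmanesh and Jafarzadeh for symmetric groups [4], and on adapting the proof of that bound.

Paulista [5] extended the case $r=n$ to partial transformations. Her upper bound quotes Theorem 1, and her lower bound has separate arguments for $n=4$, $6$, $8$ and $n\ge9$. Earlier work on the other results of [1] is described in Section 5.

### What is new

The theorems are those of [1]. The contribution is their proofs.

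* A direct argument gives the upper bound $5$ for all ideals, without [4] (Section 2).
* One forcing lemma and one pair of idempotents on a grid give the lower bound $5$ in every case except $n=r=6$, which takes a few further lines (Section 3). Permutations and singular maps are treated together.
* A two-colouring replaces the six-case analysis, and all five exceptional pairs are treated together by hand (Section 4).
* One formula replaces the multiplication tables and path classifications for the bands of [1] (Section 5).

I retain several ideas from [1]: passing to idempotent powers, connecting through maps of rank at most two, using a cycle with a tail, interlacing two idempotents cyclically, and avoiding certain idempotents of rank three. Everything needed is proved below.

### Conventions

Maps act on the right. We write $1$ for the identity map, $c_x$ for the constant map with value $x$, and $a\sim b$ for $ab=ba$. Thus $d(a,b)\le k$ if and only if there is a chain of vertices $a=a_0\sim\dots\sim a_k=b$, with repetitions allowed. A *fibre* of a map is the preimage of a point of its image. Put $\omega=n!$, so that $a^\omega$ is idempotent for every $a\in T(X)$.

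If two maps commute, each preserves the image and the fixed-point set of the other. Also, $a\sim c_x$ if and only if $xa=x$. Hence the vertex set of $\mathcal G(J_r)$ is $J_r\setminus\{1\}$.

A map commuting with an $n$-cycle is determined by its value at one point, so it is a power of that cycle. If $r=n$ is prime, the non-identity powers of an $n$-cycle therefore form a component, and the graph is disconnected. **From now on we exclude this case.** In particular $n\ge3$, and every map of rank at most $2$ is a vertex.

## 2. The diameter is at most 5

*An idempotent vertex $e$ is within distance $2$ of every constant $c_y$.* This is clear if $ye=y$. Otherwise $y\notin\operatorname{im}e$. Let $g$ fix $y$ and send every other point to $ye$. Then $eg=ge=c_{ye}$, so $e\sim g\sim c_y$.

An idempotent also commutes with some constant. So any vertex that commutes with an idempotent vertex is

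$$\text{within distance 2 of some constant, and within distance 3 of every constant.}\tag{$*$}$$

This covers every singular vertex $a$, since $a\sim a^\omega$. It also covers every permutation vertex with a fixed point.

A permutation with at least two non-trivial cycles is within distance $2$ of every $c_y$: pass through one of those cycles that avoids $y$. Thus $(*)$ holds for all vertices except possibly $n$-cycles. If an $n$-cycle is a vertex, then $n$ is composite, so one of its powers has at least two non-trivial cycles. The $n$-cycle is therefore within distance $3$ of every constant.

It follows that $d(a,b)\le5$ unless both $a$ and $b$ are $n$-cycles. In that case write $n=km$ with $2\le k\le m$. Each of $s=a^m$ and $t=b^m$ has $m$ cycles of length $k$. It suffices to find vertices $u,v$ with
$$a\sim s\sim u\sim v\sim t\sim b.$$

If some cycle of $s$ is disjoint from some cycle of $t$, take these cycles as $u$ and $v$. Otherwise, since $k\le m$, each cycle of $s$ meets each cycle of $t$ exactly once. Choose a cycle $R$ of $s$ and a cycle $C$ of $t$, with $R\cap C=\{y\}$, and define
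$$(xs^i)u=ys^i\quad(x\in C),\qquad (xt^i)v=yt^i\quad(x\in R),$$
for $i\in\mathbb Z_k$. Then $u\sim s$ and $v\sim t$. Their images are $R$ and $C$, and $Rv=Cu=\{y\}$. Hence $uv=vu=c_y$, as required. ∎

## 3. Lower bounds

Say that a vertex $a$ *forces* an idempotent $e$ if $u^\omega=e$ for every vertex $u\sim a$. Suppose that $a$ forces $e$ and $b$ forces $f$. Taking $\omega$-th powers of $u$ and $v$ in a chain $a\sim u\sim v\sim b$ or $a\sim u\sim g\sim v\sim b$ gives:

* **(L4)** If $ef\ne fe$, then $d(a,b)\ge4$.
* **(L5)** If no vertex commutes with both $e$ and $f$, then $d(a,b)\ge5$.

### Idempotents that can be forced

Put $\rho=\min(r,n-1)$.

**Lemma 2.** *Let $a$ have rank $\rho$, and suppose that $\{za,za^2,\dots\}=\operatorname{im}a$ for every $z\notin\operatorname{im}a$. Then $a$ forces $a^\omega$.*

*Proof.* Let $u\sim a$ be a vertex, and let $z\notin\operatorname{im}a$. Suppose that $zu\notin\operatorname{im}a$. The $a$-invariant set $\operatorname{im}u$ then contains $zu$ and all of $\operatorname{im}a$. So $r>\rho$, which means that $\rho=n-1$ and $z$ is the only point outside $\operatorname{im}a$. Hence $u$ fixes $z$ and every $za^i$. This gives $u=1$, a contradiction.

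Therefore $zu=za^k$ for some $k\ge1$, and so $zu^\omega=za^{k\omega}=za^\omega$. Both $u^\omega$ and $a^\omega$ commute with $a$, so they agree at all points $za^i$ with $z\notin\operatorname{im}a$ and $i\ge0$. These points exhaust $X$. ∎

Call a map *balanced* if the sizes of its fibres differ by at most one.

**Corollary 3.**

(a) *Every idempotent $e$ of rank $\rho$ is forced by some vertex.*

(b) *Let $Y\subseteq X$ have $\rho+1$ points. Every balanced non-identity idempotent $e_0\in T(Y)$ extends to an idempotent of $T(X)$ that has the same image and is forced by some vertex.*

*Proof.* (a) Apply Lemma 2 to $a=e\gamma$, where $\gamma$ permutes $\operatorname{im}e$ in a single cycle.

(b) Let $m\le\rho$ be the rank of $e_0$. Since $e_0$ is balanced, we can label $Y$ by $0,1,\dots,\rho$ so that $ie_0$ is the remainder of $i$ modulo $m$. Let $a$ act on $Y$ by
$$\rho\mapsto\rho-1\mapsto\dots\mapsto1\mapsto0\mapsto m-1,$$
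and let it send $X\setminus Y$ to $\rho-1$. Lemma 2 applies to $a$. The only cycle of $a$ is $\{0,\dots,m-1\}$, and on $Y$ the map $a$ subtracts $1$ modulo $m$. Hence $a^\omega$ extends $e_0$ and has the same image. ∎

Apply (b) to two different constant maps on $Y$. Their extensions are different constants, which do not commute. By (L4), **the diameter is always at least $4$**.

### Two idempotents on a grid

Let $m\ge2$ and $2m\le N\le \min(m^2,n)$. List the cells of $\mathbb Z_m\times\mathbb Z_m$ by running through the diagonals $D_0,D_1,\dots,D_{m-1}$ in turn, where $D_q$ consists of
$$(0,q),\ (1,1+q),\ \dots,\ (m-1,m-1+q).$$
Let $Y=Y(m,N)$ be the set of the first $N$ cells, and identify it with a subset of $X$. Define idempotents on $Y$ by
$$(i,j)e_0=(i,i),\qquad (i,j)f_0=(j-1,j).$$
Their images are $D_0$ and $D_1$, and their fibres are the rows and the columns of $Y$. Both are balanced, because a diagonal meets each row and each column once.

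**Lemma 4.** *Let $e,f\in T(X)$ extend $e_0,f_0$ and have images $D_0,D_1$. If $g$ commutes with $e$ and $f$, then $\operatorname{rank}g\ge N$. If moreover $X=Y$, then $g$ is a translation $(i,j)\mapsto(i+t,j+t)$.*

*Proof.* The map $g$ preserves $D_0$ and commutes with $fe$, which acts on $D_0$ as the cycle $(i,i)\mapsto(i-1,i-1)$. So $g$ acts on $D_0$ as translation by some $(t,t)$. Since $g\sim f$, it acts on $D_1=D_0f$ by the same translation. For $(i,j)\in Y$ it follows that
$$(i,j)ge=(i,j)eg=(i+t,i+t),\qquad (i,j)gf=(i,j)fg=(j+t-1,j+t).$$
Thus $(i,j)g$ determines $i$ and $j$, so $g$ is injective on $Y$. If $(i,j)g$ lies in $Y$, these equations identify it as $(i+t,j+t)$. ∎

### The diameter is at least 5 outside $\mathcal E$

The following four cases cover all remaining pairs $(n,r)\notin\mathcal E$. In the first three, Corollary 3 supplies forced extensions $e,f$ of $e_0,f_0$. We check that no map $g$ commuting with both is a vertex, so that (L5) applies.

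**Case 1: $r<n$ and $r\notin\{2,4\}$.** Take $N=r+1$ and $m=\lfloor N/2\rfloor$. Then $2m\le N\le m^2$. Use Corollary 3(b). By Lemma 4, $\operatorname{rank}g>r$.

**Case 2: $r\in\{2,4\}$ and $n\ge2r$.** Take $m=r$ and $N=2r$. Extend $e_0,f_0$ to $X$ without enlarging their images, and use Corollary 3(a). Again $\operatorname{rank}g>r$.

**Case 3: $r=n\ge7$.** Take $N=n$ and $m=\lfloor(n-1)/2\rfloor\ge3$, and use Corollary 3(b). By Lemma 4, $g$ is a translation by $(t,t)$. It preserves $Y\cap D_2$, which is $\{(0,2)\}$ or $\{(0,2),(1,3)\}$. Since $m\ge3$, we get $t=0$ and $g=1$.

**Case 4: $r=n=6$.** Let $X=\mathbb Z_6$, and write a map as the list of its values. Let $a$ be the cycle $x\mapsto x+1$. By Corollary 3(b), some vertex $b$ forces
$$f=[0,0,2,2,5,5].$$
Suppose that $a\sim u\sim g\sim v\sim b$ is a chain of vertices. Then $g\sim f$. Since $u$ is a non-identity power of $a$, the map $g$ also commutes with some $s\in\{a^2,a^3\}$.

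* If $s=a^2$, then $0$ is the only point $x$ such that $x$ and $xs$ both lie in $\operatorname{im}f$. So $g$ fixes $0$.
* If $s=a^3$, then $sf=[2,5,5,0,0,2]$ and $fsfs=[5,5,2,2,5,5]$ agree only at the point $1$. So $g$ fixes that point.

In either case every point can be reached from this fixed point by applying $s$ and $f$. Hence $g$ is the identity, a contradiction. Thus $d(a,b)\ge5$. ∎

## 4. The exceptional pairs

It remains to prove that the diameter is at most $4$ for $(n,r)\in\mathcal E$.

**Lemma 5.** *Let $e,f\in T(X)$ be idempotents.*

(a) *If $ef$ has a fixed point, then some map of rank at most $2$ commutes with $e$ and $f$.*

(b) *If $ef$ has only one cycle, and it has length $2$, then some non-identity map of rank at most $4$ commutes with $e$ and $f$.*

*Proof.* (a) If the images of $e$ and $f$ share a point $x$, use $c_x$. Otherwise let $p$ be fixed by $ef$, and put $q=pe$. Both $p$ and $q$ are sent to $q$ by $e$ and to $p$ by $f$. Let $g$ send $\operatorname{im}e$ to $q$ and every other point to $p$. Then $eg=ge=c_q$ and $fg=gf=c_p$.

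(b) Let the cycle be $\{p_0,p_1\}$, with indices modulo $2$, and put $q_i=p_ie$. Then
$$p_ie=q_ie=q_i,\qquad p_if=p_i,\qquad q_if=p_{i+1}.$$
Define a colouring $\chi:X\to\mathbb Z_2$ by $x(ef)^{\omega+1}=p_{\chi(x)}$. It satisfies $\chi(xe)=\chi(x)$ and $\chi(xef)=\chi(x)+1$. Put
$$xg=\begin{cases}p_{\chi(x)}&\text{if }\chi(xf)=\chi(x),\\ q_{\chi(x)}&\text{otherwise.}\end{cases}$$
Then $xeg=q_{\chi(x)}=xge$ and $xfg=p_{\chi(xf)}=xgf$. Finally $p_0g=p_1$, so $g\ne1$. ∎

Now let $(n,r)\in\mathcal E$. Call an idempotent *bad* if it has rank $3$ and no one-point fibre, and *good* otherwise.

**Step 1.** *Any two good idempotent vertices $e,f$ are within distance $2$.*

By Lemma 5(a) we may assume that $ef$ has no fixed point. Then $e$ and $f$ have disjoint images, so one of them has rank at most $\lfloor n/2\rfloor\le3$. Hence $ef$ has exactly one cycle $Z$, of length $2$ or $3$. In particular $n\ge4$, so $r=4$.

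Suppose that $|Z|=3$. As $z$ runs through $Z$, the two-point sets $\{z,ze\}$ lie in three different fibres of $e$, and the two-point sets $\{ze,zef\}$ lie in three different fibres of $f$. Whichever of $e,f$ has rank at most $3$ is then bad, a contradiction. So $|Z|=2$, and Lemma 5(b) applies.

**Step 2.** *Every vertex $a$ that is not an $n$-cycle commutes with a good idempotent vertex.*

If $a$ is a permutation, then $n=r=4$. Either $a$ fixes a point and commutes with a constant, or we can label $X=\{1,2,3,4\}$ so that $a=(1\,2)(3\,4)$, which commutes with $[1,2,1,2]$.

Now let $a$ be singular. We may assume that $e=a^\omega$ is bad, so $n\ge6$ and $r=4$. Put $Z=\operatorname{im}e\subseteq\operatorname{im}a$. The set $\operatorname{im}a\setminus Z$ has at most one point.

Some $z\notin\operatorname{im}a$ satisfies $za\in Z$. For otherwise $a$, and hence $e$, would be constant on $X\setminus\operatorname{im}a$. Then $X\setminus Z$ would meet at most two fibres of $e$, and $e$ would be good.

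Let $e'$ fix this point $z$ and agree with $e$ elsewhere. It is an idempotent of rank $4$, hence a good vertex. We have $ae'=ae$ because $z\notin\operatorname{im}a$, and $e'a=ea$ because $za=zae=zea$. Thus $a\sim e'$.

Steps 1 and 2 give $d(a,b)\le4$, except when $n=r=4$ and one endpoint is a $4$-cycle.

**Step 3.** *If $n=r=4$ and $a$ is a $4$-cycle, then $d(a,b)\le4$ for every vertex $b$.*

Put $s=a^2$. The three double transpositions commute with one another, so if $b$ is a $4$-cycle then $a\sim s\sim b^2\sim b$. Otherwise $b$ commutes with an idempotent vertex $f$, by Step 2. It suffices to find a vertex $g$ with $s\sim g\sim f$.

If $f$ has two fibres of size $2$, let $g$ be the double transposition that swaps the two points of $\operatorname{im}f$ and swaps the other two points.

Otherwise $f$ has just one fibre with more than one point. Label $X$ so that this fibre is sent to $1$ and $s=(1\,2)(3\,4)$. If the fibre contains both or neither of $3,4$, take $g=(3\,4)$. If it contains just one, we may call that point $3$. Then $f$ is $[1,2,1,4]$ or $[1,1,1,4]$, and we take $g=[1,2,1,2]$ or $g=[1,2,2,1]$, respectively.

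This completes the proof of Theorem 1. ∎

## 5. Bands and Schein's conjecture

This section is independent of the preceding ones. A *band* is a semigroup of idempotents. A path in $\mathcal G(S)$ with distinct endpoints $x,y$ is a *left path* if $xz=yz$ for every vertex $z$ of the path. The *knit degree* of $S$ is the least length of a left path.

Schein [6] considered the following condition $(A_n)$ on bands: if consecutive terms of $x_1,\dots,x_n$ commute and $x_1x_i=x_nx_i$ for all $i$, then $x_1=x_n$. He conjectured that $(A_n)$ does not imply $(A_{n+1})$ for any $n\ge2$.

**Theorem 6** ([1, Sections 3–5]). *Let $n\ge2$.*

(a) *Some finite band has a commuting graph of diameter $n$.*

(b) *If $n\ne3$, some finite band with empty centre has knit degree $n$.*

(c) *For bands, $(A_n)$ implies $(A_{n+1})$ if and only if $n=3$.*

Bauer and Greenfeld [2] gave a very short construction of semigroups with arbitrary diameter, and also found a semigroup of knit degree $3$. Their examples are nilpotent, so they do not give these statements about bands.

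For (b) we use the bands of [1] in new coordinates. The formula is suggested by the face semigroup of $k$ concurrent lines in the plane (see [3]), with the circle of rays and sectors unrolled onto $\mathbb Z$.

*Proof.* Fix $k\ge2$, and let $\sigma(t)\in\{-1,0,1\}$ be the sign of $\sin(\pi t/(2k))$. For integers $x,y$ define
$$x*y=\begin{cases}y&\text{if $y$ is even},\\ y+\sigma(x-y)&\text{if $y$ is odd}.\end{cases}$$
Then $x*x=x$, and $x*y$ is either $y$ or an even neighbour of $y$. So $B_\ell=\{0,1,\dots,2\ell\}$ is closed under $*$.

**Associativity.** The equation $(x*y)*z=x*(y*z)$ is clear for even $z$. Let $z$ be odd.

If $\sigma(y-z)\ne0$, then $y*z$ is even, so the right side is $z+\sigma(y-z)$. The number $(x*y)-z$ is either $y-z$ or an odd neighbour of it. Since the sine vanishes only at even integers, $\sigma((x*y)-z)=\sigma(y-z)$, and the two sides agree.

If $\sigma(y-z)=0$, then $y=z+2kj$ is odd and $y*z=z$. The two sides agree because
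$$\sigma((x*y)-z)=\sigma\bigl(2kj+\sigma(x-y)\bigr)=(-1)^j\sigma(x-y)=\sigma(x-z).$$

**The graph.** Commuting integers differ by at most $2$, since their product is within $1$ of each. The formula then shows that the edges join exactly the consecutive integers and the consecutive odd integers. For $\ell\ge2$, the band $B_\ell$ therefore has empty centre, and its graph has diameter $d(0,2\ell)=\ell+1$. This proves (a) for $n\ge3$.

**Left paths.** If $y-x=4k$, every path from $x$ to $y$ is a left path, by periodicity of $\sigma$.

Suppose instead that a left path has endpoints with $0<y-x<4k$. Choose an odd $z\in[x,y]$ within $1$ of $(x+y)/2$. No edge jumps over an odd integer, so $z$ is on the path, and $\sigma(x-z)=\sigma(y-z)$. Both $z-x$ and $y-z$ lie in $[0,2k]$, so $\sigma(x-z)\le0\le\sigma(y-z)$. Hence both signs vanish, and $z-x,\ y-z\in\{0,2k\}$. These two numbers differ by at most $2<2k$, so they are equal. This gives $y-x\in\{0,4k\}$, a contradiction.

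In $B_{2k}$, the left paths are therefore exactly the paths between $0$ and $4k$, and the knit degree is $2k+1$. In $B_{2k+1}$, every left path has at least $4k/2=2k$ edges, and $1,3,\dots,4k+1$ attains this bound. This proves (b) for $n\ge4$.

**The case $n=2$.** As in [1], take $\{p,q,u,v\}$ with $xy=y$ for $x\in\{p,q\}$ and $xy=x$ for $x\in\{u,v\}$. Under any bracketing, a product equals its first factor in $\{u,v\}$, or its last factor if there is none. So this is a band. Its centre is empty, its graph is the $4$-cycle $p,u,q,v$, and $p,u,q$ is a left path. No band has a left path $x,y$ of length $1$, since that would give $x=yx=xy=y$. This finishes (a) and (b).

**Part (c).** We argue as in [1]. In a band with empty centre, $(A_n)$ fails exactly when there is a left path of length less than $n$. Indeed, a sequence violating $(A_n)$ can be shortened to a left path, and a short left path can be padded by repeating an endpoint. So for $n\ne3$, the band in (b) satisfies $(A_n)$ but not $(A_{n+1})$.

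Finally, let $x,u,v,y$ satisfy the premise of $(A_4)$, and put $w=uv=vu$. Then $xw=yw$, and
$$wx=vxu=vyu=yw,\qquad wy=uyv=uxv=xw.$$
So $x,w,y$ satisfy the premise of $(A_3)$. Hence $(A_3)$ implies $(A_4)$. ∎
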